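\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Percolation of the even phase in random sequential adsorption: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Run random sequential adsorption on $\Z^2$, with particles arriving at rate
$\lambda$ at even sites and at rate $1$ at odd sites. Penrose and Rosoman showed
that the threshold $\lambda_c$ for percolation of the even phase satisfies
$1<\lambda_c<10$. We give a short proof. It uses no Russo--Seymour--Welsh theory,
and its enhancement step comes down to altering at most four sites on two paths.
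\end{abstract}

\section{Introduction}

Random sequential adsorption (RSA) models the irreversible coating of a surface.
Particles land one after another at random places, and a particle sticks only if
it is not too close to one that has stuck already; see \cite{Evans} for the
physical background. Here the surface is $\Z^2$ and a particle excludes its four
neighbours. In the final state the lattice is shared between two chequerboard
patterns. The occupied even sites and vacant odd sites make up the {\em even
phase}, and the other sites make up the {\em odd phase}.

Suppose arrivals are $\lambda$ times as frequent at even sites as at odd sites.
Penrose and Rosoman \cite{PR} proved that the even phase percolates when
$\lambda$ is large, but not when $\lambda$ is slightly greater than $1$. The
second assertion is the hard one. They add independent diagonal connections with
a parameter $p$, making the model self-dual at $(\lambda,p)=(1,1/2)$, and trade
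$p$ against $\lambda$ by the enhancement method of Aizenman and Grimmett
\cite{AG}. Their proof has three substantial parts: an adaptation of the
Russo--Seymour--Welsh (RSW) theorem of Bollob\'as and Riordan \cite{BR}, a
coupling that shields the inside of a box from the outside, and an analysis of
the ways in which two paths can enter an octagon and be led to its centre.
Daniels and Penrose \cite{DP} went on to study the critical curve in the
$(\lambda,p)$-plane, again using an RSW theorem and enhancement estimates.

We keep from \cite{PR} the second parameter, the plan of comparing derivatives,
and the idea of setting a factorially small probability against an exponential
cost. The three parts just listed are replaced as follows.

First, we compare probabilities of percolation directly. This leaves only the
self-dual point to be dealt with, and there the classical arguments of Zhang
(see \cite[Section 11.3]{Gr}) and of Burton and Keane \cite{BK} suffice.
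Second, one application of Harris's inequality bounds the cost of any change to
the final state, so no shielding is needed. Third, and most importantly, we do not
lead paths across a box. We pass from a state without a connection to a state
with one in the smallest possible steps. At the decisive step, a path and a dual
circuit are in conflict at no more than four sites, and we resolve the conflict
where it occurs.

\section{Statement of result}

A site of $\Z^2$ is {\em even} or {\em odd} according to the parity of the sum of
its coordinates. Distances are Euclidean, and {\em neighbours} are sites at
distance $1$. A set of sites is {\em stable} if it contains no two neighbours,
and {\em jammed} if it is a maximal stable set. We call its elements {\em
occupied sites} or {\em particles}, and call the other sites {\em vacant}.

Let $t_x$, $x\in\Z^2$, be independent exponential arrival times, of rate
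$\lambda$ for even $x$ and of rate $1$ for odd $x$. Starting from the empty
lattice, $x$ becomes permanently occupied at time $t_x$ unless it has an occupied
neighbour by then. The outcome is a random jammed set $J$. The even sites in $J$
and the odd sites outside $J$ are called {\em black}.

The probability of an infinite self-avoiding nearest-neighbour path of black
sites is $0$ or $1$, by ergodicity under even translations. It is nondecreasing
in $\lambda$, by Lemma \ref{mono} below. Let $\lambda_c$ be the value at which it
passes from $0$ to $1$.

\begin{theo}[Penrose and Rosoman]\label{main}
The critical value satisfies $1<\lambda_c<10$.
\end{theo}

\begin{proof}[Proof of the upper bound]
Here we follow \cite{PR}. Let $M$ be the square lattice generated by $(2,2)$ and
$(2,-2)$. Call $x\in M$ {\em early} if $t_x<t_y$ for its four neighbours $y$ in
$\Z^2$. The sites of $M$ are early independently, with probability
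$\lambda/(\lambda+4)$. Early sites are occupied. If two of them are adjacent in
$M$, they block all the neighbours of their midpoint, which is therefore occupied
too, and so a black path joins them. Wierman \cite{Wi} proved that the critical
probability of independent site percolation on the square lattice is less than
$0.7$. Hence $\lambda_c\le 28/3$.
\end{proof}

The rest of the paper proves $\lambda_c>1$. Besides ergodicity, planar duality
and Russo's formula (see \cite{Gr}), we use only Harris's inequality \cite{Ha}:
two events that are nondecreasing in each member of a family of independent real
random variables are positively correlated. Any of the variables may of course be
replaced by its negative.

\section{Duality}

Among the sites of a self-avoiding path $x_1,\dots,x_r$, at least
$\lceil r/2\rceil$ have the same rate. Therefore
\begin{equation}\label{fact}
P[t_{x_1}<\dots<t_{x_r}]\le 1/\lceil r/2\rceil!\,.
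\end{equation}
So almost surely only finitely many sites can be reached from any given site
along paths with monotone arrival times. The status of each site is thus decided
by a finite recursion, and $J$ is the limit of the outcomes of RSA in large boxes.
In a box or in $\Z^2$, the set $J$ is the unique stable set such that
\begin{equation}\label{char}
\text{every } y\notin J \text{ has a neighbour } w\in J \text{ with } t_w<t_y .
\end{equation}
The next lemma records familiar properties of RSA (compare \cite{PS,PR}).

\begin{lemm}\label{mono}
Suppose that decreasing the single time $t_x$ turns $J$ into $J'$. Then the sites
of $J'\setminus J$ have the parity of $x$, and those of $J\setminus J'$ have the
other parity. Each of these sites is the end of a self-avoiding path
$x,x_1,\dots,x_r$, with $r\ge0$, such that $t_{x_1}<\dots<t_{x_r}$.
\end{lemm}

\begin{proof}
Order the sites by their new times. By (\ref{char}) and stability, each site of
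$J\setminus J'$ has an earlier neighbour in $J'\setminus J$, and each site of
$J'\setminus J$ other than $x$ has an earlier neighbour in $J\setminus J'$.
Following these neighbours gives a path that alternates between the two sets. It
must stop, and it can do so only at $x$, with $x\in J'\setminus J$.
\end{proof}

Applying this in boxes and taking the limit, we see that the black set grows when
even times decrease or odd times increase.

We now put the enhanced model of \cite{PR} in the form of a bond percolation. Join
two sites when they are $\sqrt2$ apart. The even sites then form a square lattice
$L$, and the odd sites form its planar dual $L^*$. Each {\em cell} $z+[0,1]^2$,
$z\in\Z^2$, has one diagonal in $L$ and one in $L^*$. Give it an independent
{\em coin} $\xi_z$, equal to $1$ with probability $p$ and to $0$ otherwise, which
we regard as located at $z$. Exactly one diagonal of each cell is declared
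{\em open}:
\begin{itemize}
\item if a corner is occupied, the diagonal through that corner is open (by
stability this is unambiguous);
\item if no corner is occupied, the diagonal in $L$ is open when $\xi_z=1$, and the
diagonal in $L^*$ is open when $\xi_z=0$.
\end{itemize}
The set of open edges of $L$ increases with the black set and with the coins, so
Harris's inequality applies to it. Let $\theta(\lambda,p)$ be the probability that
$0$ lies in an infinite open cluster of $L$.

\begin{prop}\label{key}
There exists $\eps>0$ such that $\theta(1+\eps,1/4)\le 61^2\,\theta(1,1/2)$.
\end{prop}

\begin{prop}\label{selfdual}
We have $\theta(1,1/2)=0$.
\end{prop}

These two results give the lower bound in Theorem \ref{main}. Indeed, successive
even sites on a black path are particles at distance at most $2$. They are joined
by one or two edges of $L$, each having an occupied end and hence open. Black
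percolation at $\lambda$ therefore implies $\theta(\lambda,1/4)>0$, and so
$\lambda_c\ge1+\eps$. We prove Proposition \ref{selfdual} now, and Proposition
\ref{key} in the remaining sections.

\begin{proof}[Proof of Proposition \ref{selfdual}]
At $(1,1/2)$, translation by $(1,0)$ exchanges $L$ and $L^*$ and preserves the law
of the open diagonals. Suppose $\theta(1,1/2)>0$. By ergodicity, both lattices
then have infinite open clusters almost surely.

We begin with Zhang's argument. Let $I_1,\dots,I_8$ be the closed half-sides of
$Q=[-m,m]^2$, in cyclic order. Let $A_i$ be the event that some infinite
self-avoiding open path of $L$ starts on $I_i$ and otherwise avoids $Q$, and
define $A_i^*$ in the same way for $L^*$. By symmetry and Harris's inequality,
\[
(1-P[A_i])^8\le P[\text{no infinite open cluster of $L$ meets } Q]\to0
\qquad(m\to\infty),
\]
and likewise for $A_i^*$. So for some $m$ the event
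$A=A_1\cap A_2^*\cap A_3\cap A_4^*\cap A_5\cap A_6^*$ has positive probability. On
$A$, the three paths in $L^*$ prevent any two of the three paths in $L$ from being
joined by an open path that avoids $Q$.

Choose $\delta\in(0,1)$ so that, with positive probability, $A$ occurs and
$\delta t_x<t_y$ for every even $x\in Q$ and every neighbour $y$ of $x$. On this
event, multiply the even times in $Q$ by $\delta$. All even sites of $Q$ become
occupied, which joins the three paths in $L$. By Lemma \ref{mono}, no edge of $L$
closes and only finitely many open. So there is now a {\em fork}: a finite
connected subgraph of an open cluster of $L$, the removal of whose vertices splits
that cluster into parts of which at least three are infinite. The law of the
rescaled times is absolutely continuous with respect to the original law. Hence,
in the original model, some fixed square contains a fork with positive
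probability.

The counting argument of Burton and Keane rules this out. Inside a square $D$ of
large side $s$, place on the order of $s^2$ disjoint even translates of the fixed
square. Choose a fork in each translate that has one, and contract each chosen
fork to a vertex in the open subgraph of $L\cap D$. Such a vertex is connected to
three sites of $\partial D$ which it separates from one another. Take a spanning
tree of each component and repeatedly remove leaves not on $\partial D$. Each
contracted vertex keeps degree at least $3$, so there are no more of them than
leaves, and there are $O(s)$ leaves. But their expected number is of order $s^2$,
a contradiction.
\end{proof}

\section{Enhancement}\label{secenh}

Let $B_n=\{u\in\R^2:|u_1|+|u_2|\le2n\}$, which is a square box of the lattice $L$.
Fix integers $N>n>60$, and let $(\lambda,p)\in[1,2]\times[1/4,1/2]$. The constants
$K,K_1,K_2,K_3$ below do not depend on $n$, $N$, $\lambda$ or $p$.

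In this section and the next, RSA is run on the finite graph $\Z^2\cap B_N$. A
{\em state} is a pair $(\eta,\xi)$, where $\eta$ is a jammed subset of this graph
and $\xi$ gives the values of the coins at its sites. The random state is
$\Sigma=(J,\xi)$.

One change to the rules will dispose of all boundary effects. Put
$T=\{0\}\cup(\R^2\setminus B_n)$, and call the cell at $z$ {\em special} if $z$ is
within distance $30$ of $T$. In a special cell whose coin is $1$, we take the open
diagonal to be the one in $L$, whatever $\eta$ is. In every cell it remains true
that
\begin{equation}\label{rule}
\begin{array}{l}
\text{if the coin is $0$, the $L$-diagonal is open only if it has an occupied end;}\\
\text{if the coin is $1$, the $L^*$-diagonal is open only if it has an occupied end.}
\end{array}
\end{equation}

Let $H$ be the set of states in which an open path of $L$ joins $0$ to
$\partial B_n$. By planar duality, a state lies outside $H$ if and only if $L^*$
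has an open circuit in $B_n$ with nonzero winding number about $0$. It makes no
difference whether the circuit is required to be self-avoiding. Set
$h(\lambda,p)=P[\Sigma\in H]$.

Write $\eta\preceq\eta'$ if $\eta'\setminus\eta$ consists of even sites and
$\eta\setminus\eta'$ of odd sites; that is, if the black set of $\eta$ is
contained in that of $\eta'$. Then $H$ is increasing in both $\eta$ and $\xi$.

For a set $\Gamma$ of even sites, form $\eta\vee\Gamma$ by removing from $\eta$ the
neighbours of $\Gamma$ and then adding every even site that has no occupied
neighbour. This set is jammed, contains $\Gamma$, and differs from $\eta$ only
within distance $2$ of $\Gamma$. It is the least jammed set above $\eta$ that
contains $\Gamma$. Indeed, any other such set has its odd particles among those of
$\eta\vee\Gamma$, and so by maximality contains the even particles of
$\eta\vee\Gamma$.

A coin is {\em pivotal} in a state if changing it changes whether the state is in
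$H$. Let $q(z)$ be the probability that the coin at $z$ is pivotal in $\Sigma$.
For even $x$, let $\Sigma^x$ be the state obtained when $t_x$ is replaced by $0$.

\begin{lemm}\label{russo}
We have
\[
\frac{\partial h}{\partial p}=\sum_z q(z),\qquad
\frac{\partial h}{\partial\lambda}\le\sum_{x\ {\rm even}}
E[t_x;\ \Sigma\notin H,\ \Sigma^x\in H].
\]
\end{lemm}

\begin{proof}
The first formula is Russo's, applied conditionally on $J$. Differentiating the
joint density of the times gives
$\partial h/\partial\lambda=\sum_{x\ {\rm even}}E[(\lambda^{-1}-t_x)1_H(\Sigma)]$.
Since $\Sigma^x$ is independent of $t_x$, the term indexed by $x$ equals
\[
E[(t_x-\lambda^{-1})(1_H(\Sigma^x)-1_H(\Sigma))].
\]
The second factor is nonnegative by Lemma \ref{mono}, and the bound follows.
\end{proof}

The following lemma handles all the dependence in the model.

\begin{lemm}\label{cost}
Suppose the states $\sigma$ and $\sigma'$ agree outside a set $W$ of sites, and
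$F\ge0$ is a function of the arrival times in $W$. Then
\[
E[F;\ \Sigma=\sigma]\le 3^{6|W|}\,E[F]\,P[\Sigma=\sigma'].
\]
\end{lemm}

\begin{proof}
Let $\eta,\eta'$ be the two jammed sets. For $y\notin\eta$, let $G_y(\eta)$ be the
event that $t_w<t_y$ for some neighbour $w\in\eta$ of $y$. For $y\in\eta$, let it
be the sure event. By (\ref{char}), $\{J=\eta\}=\bigcap_yG_y(\eta)$. Each
$G_y(\eta)$ has probability at least $1/3$, since the rates lie in $[1,2]$. Each
is decreasing in the times on $\eta$ and increasing in the other times.

Let $G$ be the intersection of the $G_y(\eta)$ over all $y$ that are neither in
$W$ nor neighbours of $W$. This omits at most $5|W|$ events. The event $G$ is
independent of $F$, and is the same for $\eta'$ as for $\eta$. Thus
$E[F;J=\eta]\le E[F]P[G]$, while Harris's inequality gives
$P[J=\eta']\ge3^{-5|W|}P[G]$. The coins contribute a further factor of at most
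$3^{|W|}$.
\end{proof}

\section{Comparison of derivatives}

\begin{prop}\label{compare}
There is a constant $K\ge1$ such that
$\partial h/\partial\lambda\le K\,\partial h/\partial p$.
\end{prop}

To prove this we must create pivotal coins. We first do so when the smallest
possible change of the jammed set decides whether $H$ occurs.

\begin{lemm}\label{local}
Let $\eta^-\prec\eta^+$ be jammed sets with no jammed set strictly between them,
and let $o\in\eta^+\setminus\eta^-$. Suppose $(\eta^-,\xi)\notin H$ and
$(\eta^+,\xi)\in H$. Then some state that agrees with $(\eta^-,\xi)$ beyond
distance $20$ from $o$ has a pivotal coin within distance $20$ of $o$.
\end{lemm}

\begin{proof}
Put $X=\eta^+\setminus\eta^-$, $Y=\eta^-\setminus\eta^+$ and
$Z=\eta^+\cap\eta^-$. The sets $X$ and $Y$ are nonempty and of opposite parities,
and they have the following properties.
\begin{itemize}
\item[(a)] Every site of $X$ is a neighbour of every site of $Y$. In particular,
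$X\cup Y$ has diameter at most $2$.
\item[(b)] No site of $Z$ has a neighbour in $X\cup Y\cup Z$.
\item[(c)] Every site outside $X\cup Y\cup Z$ has a neighbour in $Z$.
\end{itemize}
For (a), note that if $x\in X$ then $\eta^-\prec\eta^-\vee\{x\}\preceq\eta^+$, so
$\eta^-\vee\{x\}=\eta^+$. Properties (b) and (c) hold because $Z\cup X$ and
$Z\cup Y$ are both jammed and no site has neighbours in both $X$ and $Y$.

Let $\xi^i$ be obtained from $\xi$ by setting all coins within distance $20$ of
$o$ equal to $i$. It is enough to find a jammed set $\eta$, agreeing with $\eta^-$
beyond distance $6$ from $o$, such that
\begin{equation}\label{goal}
(\eta,\xi^1)\in H,\qquad(\eta,\xi^0)\notin H.
\end{equation}
We then meet a pivotal coin on changing $\xi^0$ into $\xi^1$ one coin at a time.
We may assume that neither $\eta^+$ nor $\eta^-$ satisfies (\ref{goal}), so that
\[
(\eta^+,\xi^0)\in H,\qquad(\eta^-,\xi^1)\notin H.
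\]
It follows that $o$ is at distance more than $20$ from $T$. Otherwise every cell
with a corner in $X\cup Y$ would be special, and $(\eta^-,\xi^1)$ would have the
same open edges as $(\eta^+,\xi^1)\in H$.

\medskip\noindent{\bf Two routes.}
Take an open path of $L$ from $0$ to $\partial B_n$ in $(\eta^+,\xi^0)$, and an
open circuit of $L^*$ around $0$ in $(\eta^-,\xi^1)$, both self-avoiding and in
$B_n$. For each of them, the words `open', `vacant' and `particle' refer to its own
state. Let $v$ be a vacant vertex of either, within distance $10$ of $o$. By
(\ref{rule}), the vertices before and after $v$ are particles. They are not
opposite each other across $v$, since then $v$ would have no occupied neighbour.
So they are at distance $2$.

Omit all such vertices $v$. This leaves a sequence $\gamma$ of even sites from $0$
to $\partial B_n$, and a cyclic sequence $\gamma^*$ of odd sites whose polygon has
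nonzero winding number about $0$. Both lie in $B_n$, and each step is one of the
following:
\begin{itemize}
\item a {\em far edge}, meaning an open edge with an end at distance more than
$10$ from $o$;
\item a {\em hop}, meaning a step of length at most $2$ between particles within
distance $12$ of $o$.
\end{itemize}
Choose $\gamma$ and $\gamma^*$ with as few terms as possible among sequences with
these properties. Terms within distance $8$ of $o$ are ends of hops only, so they
are particles. Among these terms,
\begin{itemize}
\item[(d)] any two in the same sequence that are at distance at most $2$ are
distinct and consecutive.
\end{itemize}
Otherwise we could shorten $\gamma$, or split $\gamma^*$ into two shorter cycles,
one of which has nonzero winding number. By (a) and (d), $\gamma$ has at most two
terms in $X$ and $\gamma^*$ has at most two terms in $Y$. All other ends of hops
lie in $Z$.

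\medskip\noindent{\bf Longer hops.}
The coins allow hops to be stretched, and we claim that it suffices to do the
following.
\begin{itemize}
\item[$(*)$] Choose a stable set $U$ within distance $4$ of $o$, and let $S$ consist
of $U$ and the sites of $Z$ with no neighbour in $U$. Delete terms of $\gamma$ and
$\gamma^*$, or move them to sites of the same parity, all within distance $6$ of
$o$, so that every step other than the far edges has both ends in $S$ and length
less than $4$.
\end{itemize}
Suppose this is done, and extend the stable set $S$ to a jammed set $\eta$ in any
way. All of $\eta^-\setminus S$ is within distance $5$ of $o$, so $\eta$ agrees
with $\eta^\pm$ beyond distance $6$. Hence the far edges of $\gamma$ are open in
$(\eta,\xi^1)$, and those of $\gamma^*$ are open in $(\eta,\xi^0)$.

Any other step of nonzero length joins particles $u,v\in\eta$ for which $v-u$ is,
up to symmetry, $(1,1)$, $(2,0)$, $(2,2)$ or $(3,1)$. Join $u$ to $v$ by a path of
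one or two diagonals in the first three cases, and by the path
$u,\ u+(1,1),\ u+(2,0),\ v$ in the last. In each cell used, both ends of the other
diagonal are neighbours of $u$ or $v$, and so are vacant. By (\ref{rule}), the
path is open in $(\eta,\xi^1)$ if $u$ is even, and in $(\eta,\xi^0)$ if $u$ is odd.
All these changes occur in the disc of radius $20$ about $o$, which misses $T$, so
they preserve the ends of $\gamma$ and the winding number of $\gamma^*$. This
proves (\ref{goal}), and with it the claim.

\medskip\noindent{\bf Resolving the conflict.}
It remains to carry out $(*)$. This local task is symmetric between $(\gamma,X)$
and $(\gamma^*,Y)$, so we may exchange their names and choose coordinates freely.

If $\gamma$ misses $X$, take $U=Y$. The same choice works if $\gamma$ has just one
term in $X$ and the terms on either side are less than $4$ apart, for we can delete
that term. The corresponding statements hold for $\gamma^*$. So we may assume that
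each sequence meets $X\cup Y$ either in two consecutive terms, or in a single term
at which its two hops form a straight segment of length $4$. There are two cases,
illustrated in Figure \ref{fig}.

\begin{figure}[htbp]
\[
\setlength{\arraycolsep}{3pt}
\renewcommand{\arraystretch}{0.8}
\begin{array}{cccc}
\cdot&\bullet&\cdot&\cdot\\
\cdot&\cdot&\cdot&\circ\\
\circ&\bullet&\circ&\cdot\\
\cdot&\cdot&\cdot&\circ\\
\cdot&\bullet&\cdot&\cdot
\end{array}
\ \longrightarrow\
\begin{array}{cccc}
\cdot&\bullet&\cdot&\cdot\\
\cdot&\cdot&\bullet&\cdot\\
\circ&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\circ\\
\cdot&\bullet&\cdot&\cdot
\end{array}
\qquad\qquad
\begin{array}{ccccc}
\cdot&\circ&\cdot&\cdot&\bullet\\
\cdot&\cdot&\circ&\bullet&\cdot\\
\cdot&\cdot&\bullet&\circ&\cdot\\
\cdot&\bullet&\cdot&\cdot&\circ
\end{array}
\ \longrightarrow\
\begin{array}{ccccc}
\cdot&\circ&\cdot&\cdot&\bullet\\
\cdot&\cdot&\cdot&\bullet&\cdot\\
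\bullet&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\circ&\cdot&\circ
\end{array}
\]
\caption{Case 1 (left), and Case 2 with $a=(-1,-1)$ (right). Particles with the
parity of $\gamma$ are marked $\bullet$, and those with the parity of $\gamma^*$
are marked $\circ$. After the change, the two routes cross in a cell with four
vacant corners.}
\label{fig}
\end{figure}

\medskip\noindent{\bf Case 1:} {\em one sequence, say $\gamma$, has a single term in
$X\cup Y$.} Take this term to be $(0,0)$, lying between the terms $(0,\pm2)\in Z$.
By (a) and (b), $Y\subset\{(-1,0),(1,0)\}$. By (b), none of $(\pm1,0)$ and
$(\pm1,2)$ is in $Z$, so $\gamma^*$ cannot meet $Y$ in just one term and pass
straight through it. Thus $(-1,0)$ and $(1,0)$ are consecutive terms of $\gamma^*$,
and $X=\{(0,0)\}$ by (a).

The sites $(1,\pm1)$ lie outside $X\cup Y\cup Z$. By (b), their only possible
neighbours in $Z$ are $(2,\pm1)$ respectively, so by (c) both of these are in $Z$.
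By (d), applied at $(1,0)$, at most one of them is a term of $\gamma^*$. After a
reflection we may assume that $(2,1)$ is not.

Take $U=\{(-1,0),(1,1)\}$, so that $Z\setminus S=\{(2,1)\}$. Move $(0,0)$ to
$(1,1)$ in $\gamma$, and move $(1,0)$ to $(2,-1)$ in $\gamma^*$. Each affected hop
now has length at most $2+\sqrt2<4$, so $(*)$ holds.

\medskip\noindent{\bf Case 2:} {\em both sequences have two terms in $X\cup Y$.} By
(a), $X\cup Y$ is the set of corners of a cell, say $X=\{(0,0),(1,1)\}$ and
$Y=\{(1,0),(0,1)\}$. From each corner one hop leads to a site of $Z$. Let $a$ be the
site so reached from $(0,0)$. By (b), it is $(-2,0)$, $(0,-2)$ or $(-1,-1)$. Using
the symmetries of the cell, some of which exchange $X$ and $Y$, we can arrange that
\begin{equation}\label{arrange}
\begin{array}{c}
a\in\{(-2,0),(-1,-1)\},\qquad(-1,2)\in Z,\\
\text{no neighbour of $(-2,0)$ is a term of $\gamma^*$.}
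\end{array}
\end{equation}

To see this, suppose first that one of the four hops has length $2$. We may then
assume $a=(-2,0)$, and (b) gives the last condition. Also, by (b), the neighbour of
$(-1,1)$ in $Z$ provided by (c) can only be $(-1,2)$.

Suppose instead that all four hops are diagonal. Then $a=(-1,-1)$, and the hop from
$(0,1)$ leads to $(-1,2)$. The neighbours $(-3,0)$ and $(-3,1)$ are not both in $Z$.
Reflecting in the horizontal midline of the cell if necessary, we may assume
$(-3,0)\notin Z$. Of the other neighbours of $(-2,0)$, the sites $(-1,0)$ and
$(-2,-1)$ are excluded from $\gamma^*$ because they are neighbours of $a$, and
$(-2,1)$ is excluded by (d), applied at $(0,1)$. This establishes (\ref{arrange}).

Now take $U=\{(-2,0),(1,1),(0,-1),(-1,2)\}$. By (b), neither $(1,1)$ nor $(-1,2)$
has a neighbour in $Z$. By (d), applied at $(0,0)$, no term of $\gamma$ other than
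$(0,0)$ and $a$ is a neighbour of $(0,-1)$. Together with (\ref{arrange}), this
shows that every term in $Z$, except possibly $a$, lies in $S$.

In $\gamma$, replace the two terms $a,(0,0)$ by the single term $(-2,0)$. In
$\gamma^*$, replace $(1,0),(0,1)$ by $(0,-1),(-1,2)$. The steps from $(-2,0)$ to
$(1,1)$ and from $(0,-1)$ to $(-1,2)$ have length $\sqrt{10}$. Every other affected
hop has had one end moved by $\sqrt2$, so has length less than $4$. Again $(*)$
holds.
\end{proof}

For a site $x$ and an integer $r\ge0$, let $\cR(x,r)$ be the set of states
$(\eta,\xi)\notin H$ such that $(\eta',\xi)\in H$ for some jammed $\eta'$ agreeing
with $\eta$ beyond distance $r$ from $x$.

\begin{lemm}\label{linear}
There is a constant $K_1$ with the following property. For each
$\sigma\in\cR(x,r)$ there are a connected set $W\subset\Z^2$, with $x\in W$ and
$|W|\le K_1(r+1)$, and a state $\Phi(\sigma)$ that agrees with $\sigma$ outside $W$
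and has a pivotal coin in $W$.
\end{lemm}

\begin{proof}
Let $\sigma=(\eta,\xi)$, and take an open path in $B_n$ from $0$ to $\partial B_n$
for $(\eta',\xi)$. Since $\sigma\notin H$, it has vertices within distance $r+2$ of
$x$. Let $u$ and $v$ be the first and last of these. The parts before $u$ and after
$v$ are open in $\sigma$ as well. Let $\Gamma$ be the vertex set of a shortest path
in $L$ from $u$ to $v$. Then $\Gamma\subset B_n$, $|\Gamma|\le2r+5$, and
$(\eta\vee\Gamma,\xi)\in H$.

Take a maximal chain of jammed sets from $\eta$ to $\eta\vee\Gamma$. All its members
agree with $\eta$ beyond distance $2$ from $\Gamma$, and some two consecutive
members satisfy the hypotheses of Lemma \ref{local}. Let $\Phi(\sigma)$ be the state
which that lemma provides. Let $W$ consist of the sites within distance $22$ of
$\Gamma$, together with a shortest path in $\Z^2$ from $x$ to $u$.
\end{proof}

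\begin{proof}[Proof of Proposition \ref{compare}]
For a self-avoiding path $\pi=(x,x_1,\dots,x_r)$ starting at an even site $x$, put
$F_\pi=t_x\,1\{t_{x_1}<\dots<t_{x_r}\}$. By (\ref{fact}),
$E[F_\pi]\le1/\lceil r/2\rceil!$.

Suppose $\Sigma\notin H$ and $\Sigma^x\in H$. Apply Lemma \ref{mono} to a site
farthest from $x$ at which these states differ. It gives a path $\pi$, of some
length $r\ge0$, such that $F_\pi=t_x$ and $\Sigma\in\cR(x,r)$. There are at most
$4^r$ paths of length $r$ from $x$. By Lemma \ref{russo}, and then Lemma \ref{cost}
applied to the set $W\cup\pi$,
\begin{align*}
\frac{\partial h}{\partial\lambda}
&\le\sum_{x\ {\rm even}}\ \sum_{r\ge0}\ \sum_\pi\ \sum_{\sigma\in\cR(x,r)}
E[F_\pi;\ \Sigma=\sigma]\\
&\le\sum_{x\ {\rm even}}\ \sum_{r\ge0}\frac{K_2^{r+1}}{\lceil r/2\rceil!}
\sum_{\sigma\in\cR(x,r)}P[\Sigma=\Phi(\sigma)].
\end{align*}
The number of connected sets of $k$ sites containing $x$ is at most exponential in
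$k$. Given $W$ and $\Phi(\sigma)$, there are at most $4^{|W|}$ possibilities for
$\sigma$. So for fixed $x$ and $r$ the map $\Phi$ is at most $K_3^{r+1}$-to-one, and
\[
\sum_{\sigma\in\cR(x,r)}P[\Sigma=\Phi(\sigma)]
\le K_3^{r+1}\sum_{z:\,|z-x|\le K_1(r+1)}q(z).
\]
Summing over $x$, we obtain
\[
\frac{\partial h}{\partial\lambda}\le
\left(\sum_{r\ge0}\frac{(K_2K_3)^{r+1}\,(2K_1(r+1)+1)^2}{\lceil r/2\rceil!}\right)
\sum_zq(z).
\]
The series in $r$ converges, and $\sum_zq(z)=\partial h/\partial p$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Only Proposition \ref{key} remains to be proved.

\begin{proof}[Proof of Proposition \ref{key}]
Put $\eps=1/(4K)$. By Proposition \ref{compare}, the function
$s\mapsto h(1+\eps s,\,1/2-s/4)$ is nonincreasing on $[0,1]$. Hence, for all
$N>n>60$,
\[
h(1+\eps,1/4)\le h(1,1/2).
\]
Let $N\to\infty$, so that $J$ becomes the outcome of RSA on $\Z^2$. The special rule
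can only open edges of $L$, so the limit on the left is at least
$\theta(1+\eps,1/4)$.

Every path in $L$ from $0$ to $\partial B_n$ contains a path from $\partial B_{30}$
to $\partial B_{n-30}$ that uses no special cell. So the limit on the right is at
most the probability, at $(1,1/2)$ and without the special rule, that an open path
of $L$ joins $B_{30}$ to $\partial B_{n-30}$. As $n\to\infty$, this tends to the
probability that one of the $61^2$ even sites of $B_{30}$ lies in an infinite open
cluster, which is at most $61^2\,\theta(1,1/2)$.
\end{proof}

With Proposition \ref{selfdual} this gives $\theta(1+\eps,1/4)=0$. Therefore
$1+\eps\le\lambda_c\le28/3$, and Theorem \ref{main} follows.

\begin{thebibliography}{99}

\bibitem{AG} Aizenman, M. and Grimmett, G. (1991). Strict monotonicity for critical
points in percolation and ferromagnetic models. {\em J. Statist. Phys.} {\bf 63},
817--835.

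\bibitem{BR} Bollob\'as, B. and Riordan, O. (2006). The critical probability for
random Voronoi percolation in the plane is $1/2$. {\em Probab. Theory Related
Fields} {\bf 136}, 417--468.

\bibitem{BK} Burton, R. M. and Keane, M. (1989). Density and uniqueness in
percolation. {\em Comm. Math. Phys.} {\bf 121}, 501--505.

\bibitem{DP} Daniels, C. J. E. and Penrose, M. D. (2015). Percolation of even sites
for enhanced random sequential adsorption. arXiv:1508.07965.

\bibitem{Evans} Evans, J. W. (1993). Random and cooperative sequential adsorption.
{\em Rev. Modern Phys.} {\bf 65}, 1281--1329.

\bibitem{Gr} Grimmett, G. (1999). {\em Percolation}, second edition. Springer,
Berlin.

\bibitem{Ha} Harris, T. E. (1960). A lower bound for the critical probability in a
certain percolation process. {\em Proc. Cambridge Philos. Soc.} {\bf 56}, 13--20.

\bibitem{PR} Penrose, M. D. and Rosoman, T. (2012). Percolation of even sites for
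random sequential adsorption. {\em Stochastic Process. Appl.} {\bf 122},
1866--1886. arXiv:1102.0532.

\bibitem{PS} Penrose, M. D. and Sudbury, A. (2005). Exact and approximate results
for deposition and annihilation processes on graphs. {\em Ann. Appl. Probab.}
{\bf 15}, 853--889.

\bibitem{Wi} Wierman, J. C. (1995). Substitution method critical probability bounds
for the square lattice site percolation model. {\em Combin. Probab. Comput.}
{\bf 4}, 181--188.

\end{thebibliography}

\end{document}
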